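\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2_\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Birational maps and foliations of degree $2$]{Birational maps and foliations of degree $2$ on $\PP$:\\ a count of tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau and D\'eserti proved that every foliation of degree $2$ on $\PP$ has a pull-back of degree at most $3$ by some quadratic birational map. Their proof relies on the classification of the foliations of degree $2$ with a single singular point. We give a short proof that needs neither a classification nor the computation of a pull-back: a conic has six tangencies with the foliation, and we find a net of conics that spends three of them at its base points. The same count gives their two theorems on numerical invariance.
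\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a foliation of degree $d$ on $\PP$ and let $\psi$ be a birational map of degree $k$. The degree of $\psi^*\F$ is at most $(d+2)k-2$, with equality for a generic pair. For $d=k=2$ this bound is $6$. Cerveau and D\'eserti showed that a good choice of $\psi$ always halves it.

\begin{theoalph}[\cite{CD}]\label{Thm:main}
Let $\F$ be any foliation of degree $2$ on $\PP$. Then $\deg\psi^*\F\leq 3$ for some quadratic birational map $\psi$.
\end{theoalph}

The only earlier proof we know is the original one. When $\F$ has at least two singular points, it gives three formulas for $\psi$ according to the coefficients of $\F$, and checks them by computation. When $\F$ has only one, it invokes the classification obtained in \cite{CDGBM} and computes a pull-back for each of the four models.

The proof below is based on the fact that $\deg\psi^*\F$ is $6$ minus the number of tangencies that the conics defining $\psi^{-1}$ have with $\F$ at their base points. Take a singular point $p$ and a line $L$ in an eigendirection at $p$. If another singular point $m$ lies off $L$, we use the conics tangent to $L$ at $p$ and passing through $m$. If this never happens, the seven singularities are gathered in at most three points. One of these has Milnor number at least $3$, and we use conics that osculate one another there. The only global information required is the number seven.

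The method also gives the two other theorems of \cite{CD}. There $\F$ is called \textbf{\textit{numerically invariant}} under $\psi$ if $\deg\psi^*\F=\deg\F$, and \textbf{\textit{primitive}} if no birational map lowers its degree. The word ``generic'' has the same meaning as in \cite{CD}; it is recalled in \S\ref{Sec:numinv} and \S\ref{Sec:higher}.

\begin{theoalph}[\cite{CD}]\label{Thm:gen}
If a foliation of degree $2$ on $\PP$ is numerically invariant under a generic quadratic birational map, then it is transversely projective.
\end{theoalph}

\begin{theoalph}[\cite{CD}]\label{Thm:cubic}
If a foliation of degree $2$ on $\PP$ is numerically invariant under a generic cubic birational map, then it is defined by a closed rational $1$-form and is not primitive.
\end{theoalph}

The degree count itself is not new. Tangencies with a curve and their behaviour under blow-up are standard tools \cite[Chapter 2]{Brunella}. The degree of the transform of a foliation is expressed in terms of the base points by Mendes and Pereira \cite{MP} for the standard quadratic involution, and by Alberich-Carrami\~nana, Ferragut and Llibre \cite{AFL} for all quadratic maps. We prove the version we need. The two types of quadratic maps we use are also those used in \cite{CD}. Our contribution to Theorem~\ref{Thm:main} is the argument of \S\ref{Sec:proofA}, which shows that suitable base points always exist.

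\medskip

In \S\ref{Sec:def} we fix notation and establish the degree count. Theorem~\ref{Thm:main} is proved in \S\ref{Sec:proofA}. The last two sections, which play no part in that proof, deal with Theorems~\ref{Thm:gen} and~\ref{Thm:cubic}.

\section{Definitions, notations and a degree formula}\label{Sec:def}

\subsection{About foliations}

From now on $\F$ is a foliation of degree $2$ on $\PP$. It is given by $\omega=A\,\dd x+B\,\dd y+C\,\dd z$, where $A$, $B$, $C$ are cubic forms without common factor and $xA+yB+zC=0$. The singular points are the common zeros of $A$, $B$, $C$. In particular \emph{a line contains at most three of them}.

If $p=(0:0:1)$ is singular, then in the chart $z=1$
\begin{equation}\label{eq:form}
\omega=P\,\dd x+Q\,\dd y,\qquad P=P_1+P_2-yR,\qquad Q=Q_1+Q_2+xR,
\end{equation}
where $P$ and $Q$ are coprime, $P_j$ and $Q_j$ are homogeneous of degree $j$, and $R$ is homogeneous of degree $2$. The \textbf{\textit{Milnor number}} of $p$ is $\mu_p=\dim\mathbb{C}\{x,y\}/(P,Q)$. We use Darboux's classical formula, according to which the Milnor numbers of a foliation of degree $d$ add up to $d^2+d+1$ (\emph{see} \cite[Chapter 2]{Brunella}). Here it reads
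\begin{equation}\label{eq:seven}
\sum_p\mu_p=7.
\end{equation}

\begin{defi}
An \textbf{\textit{eigenline}} at the singular point $p$ is a line through $p$ directed by an eigenvector of the \textbf{\textit{linear part}} $Q_1\,\partial_x-P_1\,\partial_y$.
\end{defi}

Every singular point has an eigenline. The line $y=0$ is an eigenline at $p$ exactly when $P$ has no term in $x$.

The \textbf{\textit{tangencies}} of a foliation with a non-invariant parametrized curve $\gamma\colon\mathbb{P}^1_\mathbb{C}\to\PP$ are the zeros, counted with multiplicity, of the pull-back by $\gamma$ of its $1$-form. If the foliation has degree $d$ and $\gamma$ has degree $k$, this pull-back is a section of $\Omega^1_{\mathbb{P}^1}\big((d+2)k\big)$, so there are $(d+2)k-2$ tangencies. For a line there are $d$. A singular point on the curve always counts for at least one.

\subsection{About birational maps}

The \textbf{\textit{net}} of a birational map $\phi=(\phi_0:\phi_1:\phi_2)$ consists of the curves $\lambda_0\phi_0+\lambda_1\phi_1+\lambda_2\phi_2=0$, and its \textbf{\textit{base points}} are the points common to all these curves. We need two examples of degree $2$, where $c\in\mathbb{C}^*$:
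\begin{align*}
&\varrho=(x^2:xy:yz), &&\varrho^{-1}=(xy:y^2:xz),\\
&\tau_c=(xy:y^2:yz-cx^2), &&\tau_c^{-1}=(xy:y^2:yz+cx^2).
\end{align*}

\begin{lem}\label{Lem:count}
Let $\phi$ be a birational map of degree $k$, with inverse $\psi$. Let $T$ be the number of tangencies that a generic curve of the net of $\phi$ has with $\F$ at the base points. Then
\[
\deg\psi^*\F=4k-2-T.
\]
In particular, if $k=2$ and $T\geq 3$, then $\deg\psi^*\F\leq 3$.
\end{lem}

\begin{proof}
Away from its base points and the curves it contracts, $\phi$ is an isomorphism onto a Zariski open set $U$. The lines that have a tangency with $\psi^*\F$ outside $U$ form a family of dimension at most $1$. Hence a generic line $D$ has all its $\deg\psi^*\F$ tangencies in $U$. The map $\psi|_D$ parametrizes a generic curve $\Gamma$ of the net. As $D$ avoids the images of the contracted curves, $\psi$ identifies $D\cap U$ with $\Gamma$ minus the base points. There $\Gamma$ has $4k-2-T$ tangencies with $\F$.
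\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{Sec:proofA}

Either some eigenline misses a singular point, or every eigenline contains all of them. We treat these two cases in turn.

\subsection{Some eigenline misses a singular point}

\begin{pro}\label{Pro:rho}
If a singular point $m$ lies off an eigenline $L$ at a singular point $p$, then in suitable coordinates $\deg(\varrho^{-1})^*\F\leq 3$.
\end{pro}

\begin{proof}
Take $p=(0:0:1)$, $L=\{y=0\}$ and $m=(0:1:0)$. Both points are base points of $\varrho$, and a generic conic of its net has equation $yz=\alpha x^2+\beta xy$. Along this conic near $p$ we have $y=O(x^2)$. Since $P$ has no term in $x$,
\[
P=O(x^2),\qquad Q=O(x),\qquad \dd y=O(x)\,\dd x,
\]
and so $\omega=O(x^2)\,\dd x$. There are thus at least two tangencies at $p$, and at least one at $m$. Lemma~\ref{Lem:count} applies.
\end{proof}

\subsection{Every eigenline contains all the singular points}

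\begin{pro}\label{Pro:tau}
If every eigenline contains all the singular points, then in suitable coordinates $\deg(\tau_c^{-1})^*\F\leq 3$ for some $c\in\mathbb{C}^*$.
\end{pro}

\begin{proof}
The singular points are aligned, so there are at most three. By \eqref{eq:seven} one of them, say $p=(0:0:1)$, has $\mu_p\geq 3$. Its linear part is therefore not invertible, and we choose the eigenline $L=\{y=0\}$ in the kernel. Neither $P$ nor $Q$ has a term in $x$, that is
\[
P\equiv a_1y+a_2x^2,\qquad Q\equiv b_1y+b_2x^2\qquad \mathrm{mod}\ (xy,\,y^2,\,x^3).
\]
If the linear part is zero, any line through $p$ will do. In that case we take one on which the cubic form $xP_2+yQ_2$ vanishes, so that $a_2=0$.

We have
\begin{equation}\label{eq:det}
a_1b_2=a_2b_1,
\end{equation}
for otherwise Nakayama's lemma gives $(P,Q)=(y,x^2)$ in $\mathbb{C}\{x,y\}$, and $\mu_p=2$. We claim that \emph{$a_1$ and $a_2$ are both zero or both nonzero}.

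\smallskip
\begin{itemize}
\item[$\bullet$] Suppose $a_1=0$ and $a_2\neq0$. Then $b_1=0$ by \eqref{eq:det}, so the linear part is zero. This contradicts the choice of $L$.
\smallskip
\item[$\bullet$] Suppose $a_1\neq 0$ and $a_2=0$. Then $b_2=0$ by \eqref{eq:det}, and \eqref{eq:form} gives $P(x,0)=0$ and $Q(x,0)=b_3x^3$, where $b_3\neq0$ because $P$ and $Q$ are coprime. Near $p$ the function $P$ is $y$ times a unit, so $\mu_p=3$. Moreover $B(x,0,z)=b_3x^3$, so $p$ is the only singular point on $L$, hence the only one in $\PP$. This contradicts \eqref{eq:seven}.
\end{itemize}
\smallskip

By the claim there is $c\neq0$ such that $a_1c+a_2=0$. A generic conic of the net of $\tau_c$ has equation $yz-cx^2=\alpha xy+\beta y^2$. Along it, near the base point $p$, we have $y=cx^2+O(x^3)$, whence
\[
P=(a_1c+a_2)x^2+O(x^3)=O(x^3),\qquad Q=O(x^2),\qquad \dd y=O(x)\,\dd x.
\]
So $\omega=O(x^3)\,\dd x$. There are at least three tangencies at $p$, and Lemma~\ref{Lem:count} applies.
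\end{proof}

Propositions \ref{Pro:rho} and \ref{Pro:tau} together prove Theorem~\ref{Thm:main}.

\begin{rem}
Consider $\omega=(y+x^2-xy^2)\,\dd x+y(y+x^2)\,\dd y$, which is the form $\Omega_4$ of \cite{CD} with $x$ and $y$ exchanged. Here $a_1=a_2=1$, so $c=-1$. In the chart $y=1$ the pull-back by $\tau_{-1}^{-1}$ is $(x+z^2+x^2z)\,\dd x-(1+xz)\,\dd z$, which defines a foliation of degree $3$. It is shown in \cite{CD} that no quadratic map does better on this example, so the bound of Theorem~\ref{Thm:main} is optimal.
\end{rem}

\section{Numerical invariance}\label{Sec:numinv}

Recall that a foliation is \textbf{\textit{transversely projective}} if it is defined by a rational $1$-form $\theta_0$ for which there are rational $1$-forms $\theta_1$, $\theta_2$ with $\dd\theta_0=\theta_0\wedge\theta_1$, $\dd\theta_1=\theta_0\wedge\theta_2$ and $\dd\theta_2=\theta_1\wedge\theta_2$. This is a birational notion. It holds for a Riccati form $\theta_0=\dd x+(u+vx+wx^2)\,\dd t$ with $u,v,w\in\mathbb{C}(t)$: take $\theta_1=(v+2wx)\,\dd t$ and $\theta_2=2w\,\dd t$.

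For $p\in\PP$ let $l(p)$ be the order of vanishing of the lift of $\omega$ along the exceptional divisor of the blow-up of $p$. It is zero exactly when $p$ is not singular. Part (i) of the next lemma is observed in \cite[\S2]{CD}.

\begin{lem}\label{Lem:two}
We always have $l(p)\leq 2$. If $l(p)=2$, then
\begin{itemize}
\item[(i)] $\F$ is transversely projective;
\item[(ii)] with at most three exceptions, a line through $p$ is not invariant and has no tangency other than $p$; in particular it contains no other singular point.
\end{itemize}
\end{lem}

\begin{proof}
Let $p$ be singular, write $\omega$ as in \eqref{eq:form}, and put $f_{j+1}=xP_j+yQ_j$. Substituting $y=tx$ we get
\[
\omega=\big(xf_2+x^2f_3\big)\,\dd x+x^2\big(Q_1+xQ_2+x^2R\big)\,\dd t,
\]
where the forms $f_j$, $Q_j$, $R$ are evaluated at $(1,t)$. If $f_2\neq0$, then $l(p)=1$. If $f_2=0$, then $f_3\neq0$, since $\omega$ is not a multiple of $x\,\dd y-y\,\dd x$. In that case $l(p)=2$ and $\omega/(x^2f_3)$ is a Riccati form. Moreover, on a line through $p$ where $f_3$ does not vanish identically, $\omega$ has a zero of order exactly $2$ at $p$, and this accounts for both tangencies.
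\end{proof}

\begin{lem}\label{Lem:proper}
Suppose that the net of $\phi=\psi^{-1}$ has degree $k$, has base points $p_i$ of multiplicities $m_i$, and has no infinitely near base point. Then
\[
\deg\psi^*\F=4k-2-\sum_i m_i\,l(p_i).
\]
\end{lem}

\begin{proof}
On the blow-up of the $p_i$ the map $\phi$ becomes a birational morphism. It sends the exceptional divisor $E_i$ onto a curve of degree $m_i$ and is a local isomorphism at generic points of $E_i$. A generic line meets this curve at $m_i$ generic points, and is transverse there both to the curve and to $\psi^*\F$. So a generic member of the net has $m_i$ branches at $p_i$, whose lifts are transverse to $E_i$ and to the lifted foliation. Each of them contributes $l(p_i)$ tangencies, and we conclude by Lemma~\ref{Lem:count}.
\end{proof}

A quadratic birational map is \textbf{\textit{generic}} if it is $g\sigma h$, where $\sigma=(yz:xz:xy)$ and $g$, $h$ are automorphisms of $\PP$.

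\begin{proof}[Proof of Theorem \ref{Thm:gen}]
The inverse of such a map has three distinct simple base points. By Lemma~\ref{Lem:proper}, numerical invariance means $l(p_1)+l(p_2)+l(p_3)=4$. One term is equal to $2$, and Lemma~\ref{Lem:two}~(i) applies.
\end{proof}

\section{Cubic maps}\label{Sec:higher}

Put $q=x^2+axy+y^2$, where $a^2\neq4$ and $b^2-ab+1\neq0$. A cubic birational map is \textbf{\textit{generic}} if it is $g\Phi_{a,b}h$, where $g$, $h$ are automorphisms and
\[
\Phi_{a,b}=\big(x(q+bxz+yz):y(q+bxz+yz):xyz\big).
\]
We have $\Phi_{a,b}^{-1}=(xS:yS:zq)$ with $S=xy-z(bx+y)$. The net of this inverse has the double base point $p_0=(0:0:1)$. It has four other base points $p_1,\dots,p_4$, namely $(1:0:0)$, $(0:1:0)$ and one point on each of the two lines $q=0$. The squares of the multiplicities of all base points of a cubic birational map add up to $8$, so $p_1,\dots,p_4$ are simple and there is no infinitely near base point. By B\'ezout's theorem the base points on a line have total multiplicity at most $3$. In particular the four lines $p_0p_i$ are distinct.

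\begin{proof}[Proof of Theorem \ref{Thm:cubic}]
We may assume that the map is $\Phi_{a,b}$. Write $l_i=l(p_i)\leq 2$. By Lemma~\ref{Lem:proper}, numerical invariance means
\begin{equation}\label{eq:eight}
2l_0+l_1+l_2+l_3+l_4=8.
\end{equation}
At least two of the $l_i$ are equal to $2$. This is clear if $l_0\leq1$. If $l_0=2$, then one of $l_1,\dots,l_4$ is zero by Lemma~\ref{Lem:two}~(ii), and the other three add up to $4$.

Let $p$ and $m$ be two base points with $l(p)=l(m)=2$. Send them to $(1:0:0)$ and $(0:1:0)$, and write $\omega=P\,\dd x+Q\,\dd y$ in the chart $z=1$. By Lemma~\ref{Lem:two}~(ii), $P$ has no zero on a generic line $y=\text{constant}$, so it is a nonzero polynomial in $y$ alone. Likewise $Q$ is a nonzero polynomial in $x$ alone. Hence $\F$ is defined by the closed form
\[
\frac{\dd x}{Q(x)}+\frac{\dd y}{P(y)}.
\]

Finally, the base points on the line $pm$ contribute at most $6$ to \eqref{eq:eight}, so some base point $n$ off this line has $l(n)\geq1$. By Lemma~\ref{Lem:proper}, a quadratic involution with base points $p$, $m$, $n$ transforms $\F$ into a foliation of degree at most $6-2-2-1=1$. Thus $\F$ is not primitive.
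\end{proof}

\end{document}
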